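\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HZ}{\mathrm{H}\Z}
\newcommand{\HQ}{\mathrm{H}\Q}
\newcommand{\HF}{\mathrm{H}\F}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\BG}{B\mathbf{G}_m}
\newcommand{\BGp}{B\mathbf{G}_{m+}}
\newcommand{\Bmu}{B\mu_p}
\newcommand{\Bmup}{B\mu_{p+}}
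\newcommand{\Pro}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title{A universality theorem for the motivic Eilenberg--Mac Lane spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all monoid homomorphisms from the integral motivic cohomology spectrum $\HZ$ to a commutative monoid $E$ in the motivic stable homotopy category of a base scheme. They can exist only if $E$ has an orientation with additive formal group law. In that case they correspond to families of additive characteristic classes of $\mu_p$-torsors, one for each prime $p$, subject to a single quadratic relation at $p=2$. If $2$ is invertible in $E$, every additive orientation is induced by such a homomorphism. This fails at the prime $2$, even for $E_\infty$-algebras over $\MGL$, and the corresponding statement for $A_\infty$-maps fails at every prime.
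\end{abstract}

\section{Introduction}

In topology, a multiplicative transformation out of complex cobordism is described by its effect on $\mathbb{CP}^\infty$. By Milnor's work \cite{Mil}, a multiplicative operation in mod $p$ cohomology is described by its effect on $B\Z/p$.

The first statement has a motivic version, due to Panin, Pimenov and R\"ondigs \cite{PPR} following Vezzosi \cite{Vez}: ring homomorphisms $\MGL\to E$ correspond to orientations of $E$. One expects motivic cohomology to play the same role among theories whose formal group law is additive. This is true with rational coefficients \cite[Cor.~14.2.16]{CD}, and it is true for Chow groups among the theories of Levine and Morel in characteristic zero \cite{LM}. Integrally one has the Hopkins--Morel isomorphism, which presents $\HZ$ as the quotient of $\MGL$ by generators of the Lazard ring \cite{Hoy,Spi,BHop}. But that is a presentation of $\HZ$ as a module. It does not tell us which theories receive a multiplicative regulator from motivic cohomology, or how many they receive. We answer both questions.

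\begin{thm}\label{thm:intro}
Let $S$ be a Noetherian scheme of finite Krull dimension, and let $E$ be a commutative ring spectrum over $S$.
\begin{enumerate}
\item $E$ has an additive orientation if and only if its unit extends to a morphism of spectra $\HZ\to E$.
\item In that case, ring homomorphisms $\HZ\to E$ are in bijection with families $(u_p)_{p\ \mathrm{prime}}$ of Kummer classes of $E$ in which $u_2$ is quadratic.
\item If $2$ is invertible in $E$, every additive orientation of $E$ is induced by a ring homomorphism $\HZ\to E$. The homomorphisms inducing it form a torsor under
\[ \prod_{p}\ \prod_{k\geq 1}\ \pi_{2p^k-1,\,p^k-1}(E)\otimes\Z/p . \]
\item If $S$ is not empty, there is an $E_\infty$-algebra $P$ over $\MGL$ with additive formal group law which admits no ring homomorphism $\HZ\to P_{(2)}$, and no $A_\infty$-map $\HZ\to P_{(p)}$ for any prime $p$.
\end{enumerate}
\end{thm}

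Kummer classes are introduced in Definition~\ref{def:kummer}. The four parts are proved in \ref{cor:unit}, \ref{thm:main}, \ref{cor:half} and \ref{thm:counter}. There are no purity, connectivity or finiteness hypotheses on $E$, and no coherence is required of its multiplication. Over a field, for instance, part (3) gives multiplicative cycle class maps from the higher Chow groups of smooth varieties to every additively oriented theory in which $2$ is invertible.

The main inputs are the Hopkins--Morel isomorphism and the basis of the dual motivic Steenrod algebra. At the residue characteristics both come from the recent preprint of Bachmann and Hopkins \cite{BHop}. If $S$ is a $\Q$-scheme, one may replace $\Spec(\Z)$ by $\Spec(\Q)$ below, and the published results \cite{V1,V2,Hoy} suffice.

The closest earlier result is also in \cite{BHop}: in characteristic $p$, the $p$-local motivic Eilenberg--Mac Lane spaces are generated freely under norms by the one of weight one. As its authors explain, that description is special to the characteristic. Ours also reconstructs motivic cohomology from weight one. It holds at all primes and over all bases, but only in the homotopy category. Orientation theory over general bases, including the additive case, is developed in \cite{Deg}. The method used here descends from Milnor's, and W\"urgler \cite{Wur} treated topological ring spectra of characteristic $2$. For $E=\HZ$, the splitting in Theorem~\ref{thm:basis} is a form of the computations of integral Steenrod algebras in \cite{Koch,DO}. Part (4) is in the spirit of Strickland's obstruction to commutativity at $2$ \cite{Str} and of Szymik's study of $E_\infty$-quotients of the sphere \cite{Szy}.

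\subsection{Preliminaries}

We write $[X,Y]$ for morphisms in $\SH(S)$ and $\pi_{a,w}X=[S^{a,w},X]$. Pointed motivic spaces are identified with their suspension spectra. Put $T=\Sigma\Gm=S^{2,1}$ and $T^n=T^{\wedge n}$. A \emph{ring spectrum} is a commutative monoid in $\SH(S)$. Ring homomorphisms and $E$-modules are taken in $\SH(S)$ as well, unless more structure is mentioned.

For a ring spectrum $E$ set
\[ E(X,Y)=[X,E\wedge Y]. \]
These are the $E$-linear maps $E\wedge X\to E\wedge Y$. They are the morphisms of an additive symmetric monoidal category $\K_E$ with the same objects as $\SH(S)$. A ring homomorphism $E\to A$ induces a functor $\K_E\to\K_A$. An $E$-module $h$ gives a contravariant functor $h(X)=[X,h]$ on $\K_E$. Function spectra into $h$ are again $E$-modules, so a statement about $h(X)$ for all $h$ applies to $h(X\wedge X')$ too. If $X$ is a space, the diagonal defines the product $y\cdot y'\in E(X,Y\wedge Y')$ of $y\in E(X,Y)$ and $y'\in E(X,Y')$.

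An \emph{orientation} of $E$ is a class $c\in E(\BG,T)$ which restricts to the identity on $T\to\BG\simeq\Pro^\infty$. Orientations correspond to ring homomorphisms $\MGL\to E$; see \cite{PPR}, and \cite{NSO,Deg} for general $S$. Hence the following standard facts about $\K_{\MGL}$ hold in $\K_E$ when $E$ is oriented. The symmetry of $\Gm\wedge\Gm$ is $-1$ and that of $T\wedge T$ is $1$. The $n$-th power map of $\Gm$ is multiplication by $n$. There are Thom isomorphisms. Every element of $h(\BGp)$ is a unique power series $\sum_{n\geq 0}t_nc^n$ with $t_n\in h(T^n)$.

A spectrum is \emph{connective} if it is generated under homotopy colimits and extensions by the spectra $S^{w,w}\wedge X_+$, with $X$ smooth and $w\in\Z$. Connective spectra are closed under smash products and pullbacks. A spectrum which is $n$-connective for every $n$ is zero. Indeed, this holds over fields \cite{Mor}, and the pullbacks to the residue fields are jointly conservative \cite[Prop.~B.3]{BHoy}.

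Let $\HZ$ be Spitzweck's spectrum \cite{Spi}. It is pulled back from $\Spec(\Z)$ and agrees with Voevodsky's spectrum over fields. We use three facts about it.
\begin{itemize}
\item[(H1)] Over $\Z$ and over fields, $\pi_{a,w}\HZ=0$ for $w>0$, and $\pi_{\ast,0}\HZ$ is $\Z$ in degree $0$. The canonical orientation $c^H$ has the additive formal group law and comes from an $E_\infty$-map $\MGL\to\HZ$. The unit $\HQ\to\HQ\wedge\HZ$ is an isomorphism. See \cite{Spi} and \cite[Section~14]{CD}.
\item[(H2)] If $a_1,a_2,\dots$ are homogeneous polynomial generators of the Lazard ring, then $\MGL/(a_1,a_2,\dots)\cong\HZ$ \cite[Thm.~7.2]{BHop}. In particular $\HZ$ is connective and the fibre of $\MGL\to\HZ$ is $1$-connective.
\item[(H3)] Let $u_0$ and $c_0$ be the standard classes of bidegrees $(1,1)$ and $(2,1)$ in the $\HF_p$-cohomology of $\Bmu$. Regard them as $\HF_p\wedge\HF_p$-cohomology classes through the left factor, and let $u'$ and $c'$ be the classes coming from the right factor. Define $\xi_i$ and $\tau_i$ by
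\begin{equation}\label{eq:milnor}
c'=c_0+\sum_{i\geq 1}\xi_i\,c_0^{p^i},\qquad u'=u_0+\sum_{i\geq 0}\tau_i\,c_0^{p^i}.
\end{equation}
Then $\HF_p\wedge\HF_p$ is a free left $\HF_p$-module on the monomials in the $\xi_i$ and $\tau_i$ in which no $\tau_i$ is repeated \cite[Thm.~7.1]{BHop}. Away from the characteristic this is due to \cite{V1,V2,HKO,Spi}.
\end{itemize}

\subsection{Kummer classes}

Let $G$ be a commutative group object in motivic spaces. For $y\in h(G)$, let $\delta y\in h(G\wedge G)$ be given by
\[ \delta y(x_1,x_2)=y(x_1x_2)-y(x_1)-y(x_2). \]
We call $y$ \emph{additive} if $\delta y=0$. So an orientation is additive exactly when its formal group law is $x+y$.

Fix a prime $p$. As a model for $\Bmu$ we take the commutative group object associated with the complex of Nisnevich sheaves $\Gm\xra{p}\Gm$, placed in degrees $1$ and $0$. Its $p$-th power map is null. There are homomorphisms
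\[ \Gm\to\Bmu\xra{\pi}\BG , \]
and translation by $\Gm$ makes $\pi$ the torsor of the $p$-th power of the universal line bundle. Let $K_p$ be the reduced mapping cone of the $p$-th power map of the pointed space $\Gm$. It sits in a triangle
\begin{equation}\label{eq:K}
\Gm\xra{i}K_p\xra{\beta}T\xra{d}\Sigma\Gm .
\end{equation}
The map $\Gm\to\Bmu$ extends canonically to a map $K_p\to\Bmu$, which covers $T\to\BG$.

\begin{defn}\label{def:kummer}
A \emph{Kummer class} of $E$ at $p$ is an additive class $u\in E(\Bmu,K_p)$ which restricts to the identity on $K_p$. It is \emph{quadratic} if
\begin{equation}\label{eq:quad}
u\cdot u=\alpha\circ u+\alpha'\circ(\beta u\cdot u)
\end{equation}
for some $\alpha\in E(K_p,K_p\wedge K_p)$ and $\alpha'\in E(T\wedge K_p,K_p\wedge K_p)$.
\end{defn}

\begin{rem}\label{rem:moore}
Let $E$ be oriented, and let $M$ be the topological mod $p$ Moore spectrum. Then $d=\pm p$ in $\K_E$, and $K_p\cong\Gm\wedge M$ in $\K_E$, compatibly with $i$ and $\beta$, because this is so for $E=\MGL$. Thus a Kummer class is a class of bidegree $(1,1)$ with coefficients mod $p$. For $p=2$, the model for \eqref{eq:quad} is Voevodsky's relation $u^2=\tau v+\rho u$ \cite{V1}.
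\end{rem}

\begin{example}\label{ex:strict}
Suppose that the unit class $\Gm\to E\wedge\Gm$ comes from a morphism $\gamma$ of sheaves of $S^1$-spectra, defined on the sheaf of abelian groups $\Gm$. The suspension of $\gamma$ gives an additive orientation. The reduction of $\gamma$ mod $p$ gives an additive class in $E(\Bmu,\Gm\wedge M)$, whose restriction to $K_p$ is invertible in $\K_E$ by the five lemma. Composing with the inverse gives a Kummer class. So if $2$ is invertible in $E$, Theorem~\ref{thm:intro} attaches a canonical ring homomorphism $\HZ\to E$ to $\gamma$.
\end{example}

\section{Additively oriented ring spectra and the spaces $\Bmu$}

In this section $E$ is a ring spectrum with an additive orientation $c$, unless stated otherwise. We write $c$ for $\pi^\ast c$ as well. The letter $q$ denotes a power $p^k$ with $k\geq 1$. We begin by finding all Kummer classes of $E$.

Let $\Th$ be the cofibre of $\pi$, which is the Thom space of the $p$-th power of the universal line bundle. The triangle \eqref{eq:K} maps to the triangle
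\begin{equation}\label{eq:gysin}
\Sigma^{-1}\Th\to\Bmu\xra{\pi}\BG\xra{z}\Th ,
\end{equation}
and the resulting map $\Sigma\Gm\to\Th$ is the inclusion of a fibre. Normalize the Thom class $th\in E(\Th,\Sigma\Gm)$ to be the identity on this fibre. Since $c$ is additive, $z^\ast th=\pm pc$, and restriction to $T$ shows that $z^\ast th=d\circ c$. In particular $pc=0$ on $\Bmu$. For an $E$-module $h$, the Thom isomorphism turns \eqref{eq:gysin} into a Gysin sequence with boundary map
\[ \partial\colon h(\Bmup)\to h(\BGp\wedge\Gm). \]

\begin{lem}\label{lem:gysin}
Let $h$ be an $E$-module.
\begin{enumerate}
\item For $y\in h(\Bmup)$ one has $y(xg)=y(x)+(\pi^\ast\partial y)(x,g)$ on $\Bmu\times\Gm$.
\item If $p$ kills $h$, the sequence
\[ 0\to h(\BGp)\xra{\pi^\ast}h(\Bmup)\xra{\partial}h(\BGp\wedge\Gm)\to 0 \]
is exact. A class on $(\Bmu)^n$ which is invariant under translation by $\Gm^n$ is then a unique power series in the $n$ pullbacks of $c$.
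\item If $p$ kills $h$, the additive classes in $h(\Bmu)$ which vanish on $K_p$ are exactly the series $\sum_q t_qc^q$ with $t_q\in h(T^q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The translation map identifies $\Bmu\times\Gm$ with the pullback of the torsor $\pi$ along itself. This pullback is a trivial torsor, so its boundary map is the projection to the summand $h(\Bmup\wedge\Gm)$. The complementary summand is detected at $g=1$. Now (1) follows from the naturality of $\partial$.

The sequence in (2) is exact because the Euler class $\pm pc$ acts as zero. By (1) and the injectivity of $\pi^\ast$, an invariant class satisfies $\partial y=0$ and so comes from $\BG$. For $n>1$, treat one variable at a time.

An additive class which vanishes on $K_p$ vanishes on $\Gm$. Hence it is invariant and equals some $\sum_{n\geq 1}t_nc^n$. The restriction of such a series to $K_p$ is $t_1\circ\beta$, because $c^2=0$ on $T$. Composition with $\beta$ is injective, since $d$ acts as zero on $h$. So the series vanishes on $K_p$ exactly when $t_1=0$. By (2) it is additive exactly when $\binom nj t_n=0$ for $0<j<n$, that is, when $t_n=0$ unless $n$ is a power of $p$.
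\end{proof}

For $n\geq 2$ let $\nu_n=\ell$ if $n$ is a power of a prime $\ell$, and $\nu_n=1$ otherwise. Put $C_n(x,y)=((x+y)^n-x^n-y^n)/\nu_n$, a polynomial with coprime integer coefficients. Lazard's lemma \cite{Laz} says that a homogeneous symmetric $2$-cocycle of degree $n$, with coefficients in any abelian group, has the form $e\,C_n$.

\begin{thm}\label{thm:exist}
For every prime $p$, the module $E\wedge K_p$ is killed by $p$, and $E$ has a Kummer class $u$ at $p$ with $\beta u=c$.
\end{thm}

\begin{proof}
Since $z^\ast th=d\circ c$, the pair $(c,th)$ extends to a morphism from \eqref{eq:gysin} to the smash product of \eqref{eq:K} with $E$. This gives $u\in E(\Bmu,K_p)$ with
\begin{equation}\label{eq:two}
\beta u=c,\qquad \partial u=i .
\end{equation}
The class $u|_{K_p}-\id$ vanishes on $\Gm$, so it equals $t\circ\beta$ for some $t\in E(T,K_p)$. We have $\beta t\beta=0$, so $\beta t$ is divisible by $p$, and $\beta t\cdot c=0$ on $\Bmu$. Therefore $u-tc$ still satisfies \eqref{eq:two}, and we may assume that $u|_{K_p}=\id$.

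The $p$-th power map of $\Bmu$ is null, whence
\begin{equation}\label{eq:psum}
pu(x)+\sum_{n=1}^{p-1}\delta u(x,x^n)=0 .
\end{equation}
Lemma~\ref{lem:gysin}(1) and \eqref{eq:two} give $u(xg)=u(x)+u(g)$ for $g$ in $\Gm$. So $\delta u$ is invariant under translation in both variables, and it factors through $(\Bmu/\Gm)\wedge\Bmu$. The diagonal $K_p\to(K_p/\Gm)\wedge K_p$ is null, as for any mapping cone: slide the second coordinate to the cone point. Restricting \eqref{eq:psum} to $K_p$ now gives $p\cdot\id_{K_p}=0$ in $\K_E$. This is the first assertion.

Lemma~\ref{lem:gysin}(2) therefore applies to $h=E\wedge K_p$. It shows that $\delta u$ is a power series in two variables and that this series is a symmetric cocycle. By Lazard's lemma, $\delta u=\sum_{n\geq 2}e_nC_n$ with $e_n\in E(T^n,K_p)$. Since $c$ is additive, $\beta\,\delta u=0$. Compose this equation with $\Sigma i\colon T\to\Sigma K_p$ and compare coefficients. We find $\Sigma i\circ\beta e_n=0$, so $\beta e_n$ is divisible by $p$. Thus we may subtract from $u$ the series $\sum\nu_n^{-1}e_nc^n$, taken over all $n$ which are not powers of $p$, without changing $\beta u$ or $u|_{K_p}$.

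Now $\delta u=\sum_qe_qC_q$. As
\[ \sum_{n=1}^{p-1}C_q(1,n)=(p^q-p)/p\equiv-1 \pmod p, \]
equation \eqref{eq:psum} becomes $\sum_qe_qc^q=0$. Hence every $e_q$ is zero, and $u$ is additive.
\end{proof}

\begin{cor}\label{cor:torsor}
If $u$ is one Kummer class at $p$, then the Kummer classes at $p$ are the classes $u+\sum_qt_qc^q$, where the coefficients
\[ t_q\in E(T^q,K_p)\cong\pi_{2q-1,q-1}(E/p) \]
are arbitrary and uniquely determined. For every Kummer class $u_1$, the class $\beta u_1$ is the pullback of an additive orientation.
\end{cor}

\begin{proof}
The first assertion is Lemma~\ref{lem:gysin}(3). For the second, choose $u$ with $\beta u=c$ and write $u_1=u+\sum t_qc^q$. The orientation $c+\sum(\beta t_q)c^q$ is additive because $pt_q=0$, and it pulls back to $\beta u_1$.
\end{proof}

\begin{lem}\label{lem:expand}
Let $u$ be a Kummer class with $\beta u=c$, and let $h$ be an $E$-module killed by $p$. Every class in $h(\Bmu)$ has a unique expansion
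\[ \sum_{j\geq 0}\alpha_j\circ(c^j\cdot u),\qquad \alpha_j\in h(T^j\wedge K_p). \]
In particular, $u$ is quadratic if and only if the coefficients of $u\cdot u$ of index $j\geq 2$ vanish.
\end{lem}

\begin{proof}
The assertion is that multiplication by $u$ is a bijection from $h(\BGp\wedge K_p)$ to $h(\Bmu)$. By \eqref{eq:K}, the source is an extension of $h(\BGp\wedge\Gm)$ by $h(\BGp\wedge T)$. By Lemma~\ref{lem:gysin}(2), the target is an extension of $h(\BGp\wedge\Gm)$ by $h(\BG)$. On the subgroups the map is multiplication by $c$, which is bijective. Additivity of $u$ and Lemma~\ref{lem:gysin} give $\partial u=i$. Since $\partial$ is linear over classes from the base, the induced map of quotients is the identity.
\end{proof}

\begin{lem}\label{lem:odd}
If $p$ is odd, every Kummer class at $p$ is quadratic.
\end{lem}

\begin{proof}
The symmetry splits $M\wedge M$ into two eigenspaces. If $x_0,x_1$ is the basis of the mod $p$ homology of $M$, the eigenspace for $-1$ has homology spanned by $x_1\otimes x_0-x_0\otimes x_1$ and $x_1\otimes x_1$. So collapsing the bottom cell of the first factor maps this eigenspace isomorphically onto $\Sigma M$. The symmetry of $\Gm\wedge\Gm$ is $-1$ in $\K_E$. By Remark~\ref{rem:moore}, $\beta\wedge\id$ therefore maps the invariant summand of $K_p\wedge K_p$ isomorphically onto $T\wedge K_p$. Let $\alpha'$ be its inverse. The class $u\cdot u$ is invariant, so it equals $\alpha'\circ(\beta u\cdot u)$.
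\end{proof}

\subsection{The Kummer classes of motivic cohomology}

Over $\Z$, fact (H1) shows that $\HZ(T^q,K_p)=0$, and that $\HZ(T^j\wedge K_p,K_p\wedge K_p)=0$ for $j\geq 2$. By \ref{thm:exist}--\ref{lem:expand}, the spectrum $\HZ$ has exactly one Kummer class $u_p^H$ at $p$. It is quadratic and satisfies $\beta u_p^H=c^H$. Under the isomorphism $\HZ\wedge K_p\cong\HF_p\wedge\Gm$ it is the standard generator of the reduced group $H^{1,1}(\Bmu;\Z/p)=\Z/p$. We normalize the signs in (H3) accordingly. Over other bases, $u_p^H$ is defined by pullback.

Let $f\colon S\to\Spec(\Z)$ be the structure morphism. By adjunction, $E$ and $f_\ast E$ have the same orientations, the same Kummer classes and the same quadratic ones; here we use that $K_p$ is dualizable. They also receive the same morphisms and ring homomorphisms from $\HZ$. \emph{We therefore assume that $S=\Spec(\Z)$ until Section~\ref{sec:counter}.}

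The connective cover $E'\to E$ is a ring homomorphism, because the inclusion of the connective spectra is symmetric monoidal.

\begin{clm}\label{clm:cover}
Additive orientations of $E$, Kummer classes of $E$, and ring homomorphisms $\HZ\to E$ all lift uniquely to $E'$. The lift of a quadratic Kummer class is quadratic.
\end{clm}

\begin{proof}
Let $C$ be the cofibre of $E'\to E$. It receives no nonzero map from a connective spectrum. Hence $[X,E']\to[X,E]$ is bijective if $X$ is connective, and injective if $X$ is $(-1)$-connective. This settles orientations and ring homomorphisms, since $\BG$ is $1$-connective and $\HZ$ is connective.

The dual $DK_p$ is $(-1)$-connective. The skeletal filtration shows that $\Bmu/\Gm$ is $1$-connective, hence so is $\Bmu/K_p$. The image of a Kummer class in $[\Bmu\wedge DK_p,C]$ vanishes on $K_p\wedge DK_p$. It thus comes from the connective spectrum $(\Bmu/K_p)\wedge DK_p$ and is zero. So the class lifts. The injectivity above shows that the lift is unique, is additive, and restricts to the identity on $K_p$.

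Finally, expand $u\cdot u$ over $E'$ using \ref{cor:torsor} and \ref{lem:expand}. The coefficient of index $j$ is a map out of $T^j\wedge K_p\wedge DK_p\wedge DK_p$, which is connective for $j\geq 2$. So it vanishes in $E'$ if it vanishes in $E$.
\end{proof}

\subsection{Homology of the motivic Eilenberg--Mac Lane spectrum}

Choose a Kummer class $u_p$ of $E$ at every prime, and put $A=E\wedge\HZ$. Let $c'$ and $u_p'$ be the images of $c^H$ and $u^H_p$ in $A$. By Corollary~\ref{cor:torsor} there are unique $t_q\in A(T^q,K_p)$, one for each prime power $q=p^k$, such that
\begin{equation}\label{eq:t}
u_p=u_p'+\sum_{q=p^k}t_q\,c'^{\,q}.
\end{equation}
Set $b_q=\beta t_q\in A(T^q,T)$, so that $\beta u_p=c'+\sum_{q=p^k} b_qc'^{\,q}$.

A \emph{monomial} is a finite smash product, formed in $\K_A$, of morphisms $t_q$ and $b_q$. It is \emph{admissible} if it has the form
\[ \bigwedge_{q\in Q}t_q\wedge b_q^{\wedge r_q}, \]
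where $Q$ is a finite set of prime powers and $r_q\geq 0$. By duality, $t_q$ is a map $T^q\wedge DK_p\to A$ and $b_q$ is a map $T^{q-1}\to A$. So each monomial $m$ is a map $F_m\to A$ from a connective spectrum. The empty monomial is the unit.

\begin{thm}\label{thm:basis}
Suppose that $E$ is connective, or that it receives a ring homomorphism from $\HF_p$ for some $p$. Then the $E$-linear map
\[ \theta\colon\bigoplus_{m\ \mathrm{admissible}}E\wedge F_m\longrightarrow E\wedge\HZ \]
is an isomorphism.
\end{thm}

\begin{proof}
Assume first that a ring homomorphism $\HF_p\to E$ is given. Then $E\wedge K_\ell=0$ for primes $\ell\neq p$, so only powers of $p$ matter. In $\K_{\HF_p}$, and hence in $\K_E$, the triangle \eqref{eq:K} splits. Write $\id_{K_p}=ir+\sigma\beta$ with $ri=\id$ and $\beta\sigma=\id$, and put
\[ s_q=rt_q\in\pi_{2q-1,q-1}A . \]
The source of $\theta$ is now the free $E$-module on the products of $b_q$'s and $s_q$'s in which no $s_q$ is repeated.

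Let $B=E\wedge\HF_p$. The isomorphism $A\wedge K_p\cong B\wedge\Gm$ exhibits $B$ as the free $A$-module on $1$ and $\sigma\in\pi_{1,0}B$, and it takes $t_q$ to $s_q+\sigma b_q$. By (H3), $B$ is also the free $E$-module on the Milnor monomials. It is therefore enough to prove that the products of $b_q$'s with distinct members of $\{\sigma,s_p,s_{p^2},\dots\}$ form a basis of $\pi_{\ast,\ast}B$ over $\pi_{\ast,\ast}E$.

Inside $\pi_{\ast,\ast}B$ consider
\[ \Lambda=(\pi_{\ast,\ast}E)[\xi_1,\xi_2,\dots],\qquad V=\Lambda\oplus\bigoplus_{j\geq 0}\Lambda\tau_j . \]
Compare $u_p$ with the image of $u_p^H$ under $\HZ\to\HF_p\to E$. Corollary~\ref{cor:torsor} gives
\[ ru_p=u_0+\sum_qe_qc_0^q,\qquad \beta u_p=c_0+\sum_qd_qc_0^q \]
with $e_q,d_q\in\pi_{\ast,\ast}E$. By \eqref{eq:milnor}, $c_0$ is an additive power series in $c'$ with coefficients in $\Lambda$ and leading coefficient $1$. Substitute all this into \eqref{eq:t} and compare coefficients of the powers of $c'$. The result is that $b_{p^k}+\xi_k$ is a polynomial in $\xi_1,\dots,\xi_{k-1}$ over $\pi_{\ast,\ast}E$, and that
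\begin{equation}\label{eq:triangular}
\sigma=\tau_0,\qquad s_{p^k}+\tau_k\in\Lambda+\sum_{j<k}\Lambda\tau_j .
\end{equation}
In particular the $b_q$ are polynomial generators of $\Lambda$.

Next we show that $\tau_j^2\in V$. For odd $p$ it is zero. For $p=2$, write
\[ c_0=\sum_{j\geq0}\bar\xi_jc'^{\,2^j},\qquad u_0-u'=\sum_{j\geq0}\bar\tau_jc'^{\,2^j}. \]
Then $1$ and the $\bar\tau_j$ span $V$ over $\Lambda$. For weight reasons, (H1) gives $u_0^2=xc_0+yu_0$ with $x,y\in\pi_{\ast,\ast}E$, and likewise $u'^{\,2}$ is a linear combination of $c'$ and $u'$. Square the formula for $u_0-u'$ and take the coefficient of $c'^{\,2^{j+1}}$. This gives $\bar\tau_j^2=x\bar\xi_{j+1}+y\bar\tau_{j+1}$. Squaring is additive, so the square of every element of $V$ lies in $V$.

Filter $\pi_{\ast,\ast}B$ by the powers $\Lambda\subset V\subset V^2\subset\cdots$. By the previous paragraph and (H3), the associated graded ring is the exterior algebra over $\Lambda$ on the $\tau_j$. By \eqref{eq:triangular}, it is also the exterior algebra on $\sigma,s_p,s_{p^2},\dots$. This proves the theorem in the first case.

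Now let $E$ be connective, and let $C$ be the cofibre of $\theta$, a connective spectrum. The construction of $\theta$ is natural in $E$. The first case, applied to $E\wedge\HF_p$, gives $C\wedge\HF_p=0$ for all $p$. We also have $C\wedge\HQ=0$, by (H1) and because $\HQ\wedge K_p=0$. Hence $C\wedge\HZ=0$.

Let $I$ be the fibre of the $E_\infty$-map $\MGL\to\HZ$. The structured $\MGL$-module $X=C\wedge\MGL$ satisfies $X\cong X\wedge_{\MGL}I$. As $I$ is $1$-connective, $X$ is $n$-connective for all $n$, and so $X=0$. Thus $\theta\wedge\MGL$ is an isomorphism. Since $\theta$ is $E$-linear and $E$ is oriented, $\theta$ is a retract of $\theta\wedge\MGL$.
\end{proof}

The quadratic relation has not been used so far. It governs the multiplication of $A$.

\begin{clm}\label{clm:square}
Suppose that $u_p$ satisfies \eqref{eq:quad}. Then for $q=p^k$,
\[ t_q\wedge t_q=\alpha\circ t_{2q}+\alpha'\circ(b_q\wedge t_q), \]
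where $t_{2q}$ is to be read as $0$ if $p$ is odd.
\end{clm}

\begin{proof}
Put $w=\sum t_{q_1}c'^{\,q_1}$, where $q_1$ runs through $p,p^2,\dots$. Equation \eqref{eq:quad} becomes
\[ (u_p'+w)\cdot(u_p'+w)=\alpha\circ(u_p'+w)+\alpha'\circ\bigl((c'+\beta w)\cdot(u_p'+w)\bigr). \]
Expand both sides by Lemma~\ref{lem:expand} with respect to $(c',u_p')$, and take the coefficient of index $2q-1$. A term $t\,c'^{\,n}$ has index $n-1$ and coefficient $t\circ(\id\wedge\beta)$.

The class $u_p'\cdot u_p'$ contributes nothing, since $u_p^H$ is quadratic and $2q-1\geq 3$. The other terms containing $u_p'$ have index $0$, $1$ or a multiple of $p$, and the terms of $c'\cdot w$ have index a multiple of $p$. These contribute nothing either. An equality $q_1+q_2=2q$ between powers of $p$ forces $q_1=q_2=q$. So we obtain the asserted formula composed with $\id\wedge\beta$. Composition with $\id\wedge\beta$ is injective, because $p$ kills $A\wedge K_p\wedge K_p$.
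\end{proof}

\subsection{A universality theorem for motivic cohomology}

\begin{thm}[Universality Theorem]\label{thm:main}
Let $E$ be a ring spectrum which has an additive orientation. The assignment
\[ \varphi\longmapsto\bigl(\varphi(u_p^H)\bigr)_p \]
is a bijection from the set of ring homomorphisms $\varphi\colon\HZ\to E$ to the set of families $(u_p)_p$ of Kummer classes of $E$ in which $u_2$ is quadratic.
\end{thm}

\begin{proof}
Ring homomorphisms preserve quadratic Kummer classes, so the assignment is well defined. By Claim~\ref{clm:cover} we may assume that $E$ is connective. Let a family $(u_p)_p$ be given. By Lemma~\ref{lem:odd}, all its members are quadratic. By Theorem~\ref{thm:basis} there is a unique $E$-linear unital map
\[ \epsilon\colon A=E\wedge\HZ\to E \]
which kills all nonempty admissible monomials. The induced maps $A(X,Y)\to E(X,Y)$ commute with composition by morphisms of $\K_E$.

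We claim that $\epsilon$ kills every nonempty monomial $m$, and argue by induction on the number of factors of type $t$. Suppose that no $t_q$ is repeated in $m$. Since $b_q=\beta t_q$, the monomial $m$ arises from a nonempty admissible one by reordering factors and composing with copies of $\beta$. So $\epsilon(m)=0$. Otherwise we may write $m=t_q\wedge t_q\wedge m'$. By Claim~\ref{clm:square},
\[ m=(\alpha\wedge\id)\circ(t_{2q}\wedge m')+(\alpha'\wedge\id)\circ(b_q\wedge t_q\wedge m'). \]
Here $\alpha$ and $\alpha'$ belong to $\K_E$, and the monomials on the right are nonempty and have fewer factors of type $t$. The claim follows.

The two maps $A\wedge A\to E$ given by $\epsilon\circ\mu_A$ and $\mu_E\circ(\epsilon\wedge\epsilon)$ are $E$-bilinear. By Theorem~\ref{thm:basis}, they are equal as soon as they agree on $F_m\wedge F_{m'}$ for all admissible $m$ and $m'$. If both monomials are empty, both maps give the unit. Otherwise both give zero. So $\epsilon$ is a ring homomorphism, and so is its restriction $\varphi\colon\HZ\to E$. Applying $\epsilon$ to \eqref{eq:t} gives $u_p=\varphi(u_p^H)$.

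Let $\psi\colon\HZ\to E$ be any ring homomorphism with $\psi(u_p^H)=u_p$ for all $p$. Its $E$-linear extension $\epsilon_\psi\colon A\to E$ is a ring homomorphism, and \eqref{eq:t} gives $\sum_q\epsilon_\psi(t_q)\,\psi(c^H)^q=0$. By Corollary~\ref{cor:torsor}, applied to the orientation $\psi(c^H)$, every $\epsilon_\psi(t_q)$ is zero. Thus $\epsilon_\psi$ kills all nonempty monomials. Hence $\epsilon_\psi=\epsilon$ and $\psi=\varphi$.
\end{proof}

\begin{cor}\label{cor:half}
Suppose that $2$ is invertible in $E$, and let $c$ be an additive orientation. The ring homomorphisms $\varphi\colon\HZ\to E$ with $\varphi(c^H)=c$ form a nonempty torsor under $\prod_{p}\prod_{q=p^k}\pi_{2q-1,q-1}(E)\otimes\Z/p$.
\end{cor}

\begin{proof}
We first determine how the orientation depends on the Kummer classes. Consider $A=\HZ\wedge\HZ$ with its left and right orientations $c_L$ and $c'$. Both are additive, so $c_L=c'+\sum_q\tilde b_qc'^{\,q}$, where the sum is over all prime powers $q=p^k$ and $p\tilde b_q=0$. Pull back to $\Bmu$, reduce mod $p$, and use Lemma~\ref{lem:gysin}(2). This shows that $\tilde b_q-b_q$ is divisible by $p$. It is also killed by $p$. By Theorem~\ref{thm:basis} and (H1), the group $\pi_{2q-2,q-1}A$ is a direct sum of groups of prime exponent. So $\tilde b_q=b_q$.

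Since $E\wedge K_2=0$, the condition at $2$ is empty. By Theorems~\ref{thm:exist} and \ref{thm:main} there is a ring homomorphism $\varphi_0\colon\HZ\to E$. Put $c_1=\varphi_0(c^H)$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:torsor}, all ring homomorphisms $\varphi$ are parametrized by the families $t_q\in E(T^q,K_p)$, through
\[ \varphi(u_p^H)=\varphi_0(u_p^H)+\sum_{q=p^k}t_qc_1^q . \]
Applying $(\varphi,\varphi_0)\colon\HZ\wedge\HZ\to E$ to the formula for $c_L$ gives
\[ \varphi(c^H)=c_1+\sum_q(\beta t_q)c_1^q . \]
Now $c=c_1+\sum_qd_qc_1^q$ with $pd_q=0$, because $c$ is additive. By \eqref{eq:K}, the equation $\beta t_q=d_q$ is solvable, and its solutions form a torsor under $E(T^q,\Gm)\otimes\Z/p$.
\end{proof}

\begin{cor}\label{cor:unit}
An arbitrary ring spectrum $E$ has an additive orientation if and only if its unit extends to a morphism of spectra $\HZ\to E$.
\end{cor}

\begin{proof}
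Suppose that $E$ has an additive orientation. Its connective cover $E'$ has Kummer classes by \ref{clm:cover} and \ref{thm:exist}. Projection to the summand of the empty monomial in Theorem~\ref{thm:basis} gives a unital map $\HZ\to E'\wedge\HZ\to E'\to E$.

Conversely, a unital map $\varphi\colon\HZ\to E$ gives an orientation $c=\varphi(c^H)$ and an $E$-linear retraction $\epsilon\colon E\wedge\HZ\to E$. Suppose that the formal group law of $c$ is $x+y+aC_n$ modulo terms of degree $n+1$. In $E\wedge\HZ$ write $c^H=c+\sum_{j\geq 2}g_jc^j$. Since $c^H$ is additive, comparison of the terms of degree $n$ gives $a=-\nu_ng_n$. Hence $a=-\nu_n\epsilon(g_n)$, and the orientation $c+\epsilon(g_n)c^n$ is additive modulo degree $n+1$. Lazard's lemma lets us repeat this step for $n=2,3,\dots$. The orientations so obtained converge to an additive one.
\end{proof}

\subsection{The $E_\infty$-quotient of algebraic cobordism}\label{sec:counter}

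In this section $S$ is any nonempty base, and algebras and modules are structured. Choose the generators $a_j$ of the Lazard ring so that, for each prime $p$, the element $a_{p-1}$ has Hurewicz image zero mod $p$. This is possible by Lazard's theorem: mod $p$, the image of any generator of degree $p-1$ is a polynomial in the images of $a_1,\dots,a_{p-2}$.

Let $P$ be the $E_\infty$-algebra over $\MGL$ obtained by attaching one $E_\infty$-cell along each $a_j$. A map of $E_\infty$-$\MGL$-algebras out of $P$ amounts to a nullhomotopy of each $a_j$. The formal group law of $P$ is additive, and there is an $E_\infty$-map $P\to\HZ$.

\begin{thm}\label{thm:counter}
There is no ring homomorphism $\HZ\to P_{(2)}$ in $\SH(S)$. For every prime $p$, there is no $A_\infty$-map $\HZ\to P_{(p)}$.
\end{thm}

\begin{proof}
By pullback we may assume that $S$ is the spectrum of an algebraically closed field $k$. Let $R$ be the zeroth truncation of $\HF_p$ in the homotopy $t$-structure. It is an $E_\infty$-algebra over $\HF_p$, and
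\[ \pi_{\ast,\ast}R=K^M_\ast(k)/p=\F_p \]
is concentrated in bidegree $(0,0)$. So cellular $R$-modules are free and satisfy the K\"unneth formula. By Theorem~\ref{thm:basis}, in weights less than $p^2-1$ the ring $\pi_{\ast,\ast}(R\wedge\HZ)$ agrees with
\begin{equation}\label{eq:low}
\F_p[b]\otimes\F_p[s]/(s^2),\qquad |b|=(2p-2,p-1),\quad |s|=(2p-1,p-1).
\end{equation}
Here $s^2=0$ because the group containing it is zero.

Let $F=\Sym_R(\Sigma^{2p-1,p-1}R)$ be the free $E_\infty$-$R$-algebra on a class $e$. Let $g_0$ be the composite $P\to\HZ\to R\to F$. Let $g\colon P\to F$ be the $E_\infty$-map obtained from $g_0$ by changing the nullhomotopy of $a_{p-1}$ by $e$.

\begin{clm}\label{clm:e}
The $R$-linear extension of $g$ maps $\pi_{2p-1,p-1}(R\wedge P)$ isomorphically onto $\F_p\,e$.
\end{clm}

To see this, let $P_1$ be the cofibre of $(a_j)\colon\bigoplus_j\Sigma^{2j,j}\MGL\to\MGL$. Then $P$ is the free $E_\infty$-algebra on the pointed module $P_1$. It has a filtration $\MGL\to P_1\to P_2\to\cdots$ in which $P_n/P_{n-1}$ is the $n$-th extended power of $\bigoplus_j\Sigma^{2j+1,j}\MGL$. The $R$-homology of this extended power lies in bidegrees $(a,w)$ with $a-2w\geq n$. So $P_1\to P$ is surjective on $R$-homology in bidegree $(2p-1,p-1)$. This map factors through the smash product over $\MGL$ of the modules $\MGL/a_j$, which is $\HZ$ by (H2). By \eqref{eq:low}, the group in the claim has dimension at most one.

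On the other hand, $a_{p-1}$ vanishes in $R\wedge\MGL$. So some class in $\pi_{2p-1,p-1}(R\wedge\MGL/a_{p-1})$ maps to the generator of the top cell. On this class, $g_0$ is zero and $g-g_0$ is $\pm e$. This proves the claim.

Let $\varphi\colon\HZ\to P_{(p)}$ be a ring homomorphism. By Theorem~\ref{thm:main}, Corollary~\ref{cor:torsor} and (H1), there is only one ring homomorphism $\HZ\to\HZ_{(p)}$. So the composite of $\varphi$ with $P_{(p)}\to\HZ_{(p)}$ is the localization map, and $R\wedge\varphi$ is a split monomorphism. By Claim~\ref{clm:e}, the ring homomorphism
\[ f\colon R\wedge\HZ\xra{R\wedge\varphi}R\wedge P\xra{g}F \]
takes $s$ to a nonzero multiple of $e$. For $p=2$ this is impossible: $s^2=0$, whereas $e^2$ generates $\pi_{6,2}F=H_0(\Sigma_2;\F_2)$.

Now let $p$ be arbitrary and suppose that $\varphi$ is an $A_\infty$-map. The obstruction is the $p$-fold Massey power of Kraines \cite{Kra}, which we detect in the bar construction. Augment $R\wedge\HZ$ through $f$ and the augmentation of $F$. Then $f$ induces a map of coalgebras
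\[ \pi_{\ast,\ast}\bigl(R\wedge_{R\wedge\HZ}R\bigr)\to\pi_{\ast,\ast}\bigl(R\wedge_FR\bigr)=\pi_{\ast,\ast}\Sym_R(\Sigma^{2p,p-1}R). \]
It takes the suspension $[s]$ to a nonzero multiple of the generator $[e]$.

The source is computed by the bar spectral sequence, a spectral sequence of coalgebras. By \eqref{eq:low}, its $E^2$-term in weight $n(p-1)$ is concentrated in filtration $n$ for $n\leq p$. So there are no differentials or extension problems in these weights. The cycle $[s|\cdots|s]$ with $p$ entries thus gives a class of bidegree $(2p^2,p(p-1))$ whose $p$-fold reduced coproduct is $[s]^{\otimes p}$. The image of this class has nonzero $p$-fold reduced coproduct.

In this bidegree, however, the target is a zeroth homology group of $\Sigma_p$ and is spanned by $[e]^p$. The target is a Hopf algebra, in which $[e]$ is primitive and of even degree. Hence the $p$-fold reduced coproduct of $[e]^p$ is $p!\,[e]^{\otimes p}=0$. This contradiction proves the theorem.
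\end{proof}

\end{document}
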